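\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}
\newtheorem{kor}[satz]{Corollary}
\theoremstyle{definition}
\newtheorem{bem}[satz]{Remark}
\newtheorem{bei}[satz]{Example}
\newcommand\Zn{\mathbb{Z}}
\newcommand\Nn{\mathbb{N}}
\newcommand\Cn{\mathbb{C}}
\newcommand\Dn{\mathbb{D}}
\newcommand\Ln{\mathbb{L}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\re{\operatorname{Re}}

\begin{document}
\title{Sharp bounds for the Euler characteristic of Kronecker moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Combining the wall-crossing formula for the Kronecker quiver with a singularity analysis which is uniform in the slope, we determine the Euler characteristic of Kronecker moduli spaces up to a bounded factor, for all coprime imaginary roots at once. We also show that the exponential growth rate is locally Lipschitz, is differentiable at every irrational slope and has a corner at every rational slope.
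\end{abstract}
\maketitle

\section{Introduction}
\noindent Let $K(m)$ be the Kronecker quiver with $m\geq 3$ arrows. A coprime dimension vector $(a,b)$ is an imaginary root if $N(a,b):=mab-a^2-b^2>0$, that is, if $b/a$ lies between the two zeros $m_1<m_2$ of $r^2-mr+1$. In \cite{wei2}, Weist proved that for $b/a\to r$ the Euler characteristic of the moduli space of stable representations satisfies
\[\limsup\frac1a\ln\chi(M^s_{a,b}(K(m)))\leq(r+1)(\ln m+\ln 2+1)-(r-1)\ln r.\]
Douglas' conjecture \cite[Conjecture 6.1]{wei1} asserts that the limit exists and is continuous in $r$. It was recently proved by Okada \cite{oka}, who thus determines $\ln\chi$ up to an error $o(a)$. The limit was also conjectured to be a constant multiple of $\sqrt{mr-r^2-1}$, see \cite{wei2}.

Finer information has been available only in special directions. There is a closed formula for $(a,a+1)$ in \cite{wei1}. A logarithmic correction to $\ln\chi$ along rational directions was conjectured in \cite{wild} and \cite{cs}. C\'ordova and Shao \cite{cs} treat the vectors $(a,ka+1)$ by a saddle point computation which rests on a numerically supported claim. They find the correction $-\frac52\ln a$, and growth rates which contradict the square root formula. Mainiero \cite{mai} derives asymptotics along a fixed ray from the algebraicity of its generating series.

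In this paper we construct a function $f_m$ and constants $c,C>0$, depending only on $m$, such that
\begin{equation}\label{main}
c\,\frac{e^{af_m(b/a)}}{N(a,b)^{5/4}}\;\leq\;\chi(M^s_{a,b}(K(m)))\;\leq\; C\,\frac{e^{af_m(b/a)}}{N(a,b)^{5/4}}
\end{equation}
for \emph{all} coprime imaginary roots (Theorem \ref{mainthm}). So the upper bound is optimal up to the constant. For $b/a$ in a compact subset of $(m_1,m_2)$ this reads
\[\ln\chi(M^s_{a,b}(K(m)))=af_m(b/a)-\tfrac52\ln a+O(1).\]
This contains the theorem of \cite{oka}, which we do not use, and proves the conjectured logarithmic correction for coprime vectors. We do not prove that the bounded error term converges.

The third section contains an inequality between framed moduli spaces which is needed for the lower bound. In the fourth section we identify $-f_m(r)$ as the parameter at which an explicit family of curves acquires a cusp. We deduce that $f_m$ is locally Lipschitz and is differentiable exactly at the irrational points (Theorem \ref{reg}). Hence the square root formula fails on every interval, for every $m\geq3$. The last two sections prove the two inequalities in \eqref{main}.

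We rely on the wall-crossing formula of Reineke \cite{rei} and on the positivity theorem of Gross, Hacking, Keel and Kontsevich \cite{ghkk}. The series $X_i$ below are theta functions in the sense of \cite{ghkk}, and Lemma \ref{broken} is a count of broken lines. Equation \eqref{string} has the form of the string equation of dispersionless hierarchies \cite{tt}. The argument with the diagonal in Section \ref{ineq} is that of \cite{es} and \cite{kw}.

\section{Recollections and Notation}
\noindent For $p,q\in\mathbb{R}^2$ let $\langle p,q\rangle=p_1q_1+p_2q_2-mp_1q_2$ and $p\wedge q=p_1q_2-p_2q_1$. The slope of $p$ is $p_2/p_1$. A representation is semistable if no non-zero subrepresentation has smaller slope. We write $z^p=s^{p_1}t^{p_2}$, and $\preceq$ denotes coefficientwise inequality.

For $p\in\Nn^2$ with $p_1>0$, let $H_p$ be the moduli space of pairs $(E,\ell)$, where $E$ is semistable of dimension $p$ and $\ell\in E_1^*$ vanishes on no non-zero subrepresentation of the same slope. Up to duality this is a smooth model in the sense of \cite{er}. It is smooth and projective without odd cohomology. Put $h(p)=\chi(H_p)$. For primitive $p$ we have $h(p)=p_1\chi(M^s_p(K(m)))$.

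For primitive $\gamma\in\Nn^2$ define a series $F_\gamma$ and an automorphism $T_\gamma$ by $F_{(0,1)}=1+t$ and
\[F_\gamma^{\gamma_1}=1+\sum_{d\geq1}h(d\gamma)z^{d\gamma},\qquad T_\gamma(z^q)=z^qF_\gamma^{\,m\,\gamma\wedge q}\quad(q\in\tfrac1m\Zn^2).\]
We call $\gamma$ a wall. Every $T_\gamma$ preserves the Poisson bracket with $\{\ln s,\ln t\}=1$. By \cite[Theorem 2.1]{rei}, \cite[Theorems 1, 5 and 7]{gp} and \cite[Theorem 1.13]{ghkk} we have:
\begin{satz}\label{known}
\begin{enumerate}
\item $T_{(1,0)}T_{(0,1)}=\prod_\gamma T_\gamma$, with slopes decreasing from left to right.
\item As a series in one variable, $F_\gamma$ is invariant under $(a,b)\mapsto(b,a)$ and, for $0<b<ma$, under $(a,b)\mapsto(a,ma-b)$.
\item Outside $(m_1,m_2)$ we have $F_\gamma=1$, except at the real roots. There $F_\gamma=1+z^\gamma$, and their slopes accumulate only at $m_1$ and $m_2$.
\item $F_\gamma=\prod_{d\geq1}(1+z^{d\gamma})^{c_d}$ with $c_d\in\Nn$.
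\end{enumerate}
\end{satz}

A \emph{chamber} is an irrational number $r>0$ or a symbol $r^\pm$ with $r>0$ rational. We often write $r$ for both. A non-zero $p\in\Nn^2$ is \emph{positive} if its slope lies below the chamber, and \emph{negative} otherwise. Put $\theta(p)=\theta_r(p)=rp_1-p_2$. Let $\Theta_+$ be the product of the $T_\gamma$ with $\gamma$ positive, and $\Theta_-$ the inverse of the product of the others, both ordered as above. Then $\Theta_-T_{(1,0)}=\Theta_+T_{(0,1)}^{-1}$. Hence we can define
\begin{align*}
X_{-1}&=\Theta_+\big(t^{-1/m}(1+s(1+t)^m)\big)=\Theta_-(t^{-1/m}),& X_0&=\Theta_+\big(s^{1/m}(1+t)\big)=\Theta_-(s^{1/m}),\\
X_2&=\Theta_-\big(s^{-1/m}(1+t(1+s)^m)\big)=\Theta_+(s^{-1/m}),& X_1&=\Theta_-\big(t^{1/m}(1+s)\big)=\Theta_+(t^{1/m}).
\end{align*}
Write $X_0=s^{1/m}B$, $X_1=t^{1/m}A$, $X=X_0^m$ and $Y=X_1^m$. Then
\begin{equation}\label{exch}
X_{-1}X_1=1+X_0^m,\qquad X_0X_2=1+X_1^m.
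\end{equation}
We use the coordinates $\zeta=\ln s+r\ln t$ and $\eta=-\ln t$, so that $z^p=e^{p_1\zeta+\theta(p)\eta}$. We write $D$ for $\partial/\partial\zeta$ and a prime for $\partial/\partial\eta$. The functions $x=\ln X$ and $y=\ln Y$ satisfy $\{x,y\}=1$, that is,
\begin{equation}\label{string}
x'Dy-y'Dx=1.
\end{equation}

\begin{lem}\label{broken}
Let $q\in\frac1m\Zn^2$ with $q_2\geq0$, and let $\theta(q+p)\leq0$. The coefficient of $z^{q+p}$ in $\Theta_+(z^q)$ is
\[\sum\prod_j[z^{d_j\gamma^j}]F_{\gamma^j}^{w_j},\qquad w_j=m\,\gamma^j\wedge\Big(q+\sum_{i<j}d_i\gamma^i\Big),\]
where the sum is over all decompositions $p=\sum d_j\gamma^j$ with positive walls $\gamma^j$ of increasing slopes. The $w_j$ are integers with $0\leq w_j\leq m\,\gamma^j\wedge q$. The symmetric statement holds for $\Theta_-$ if $q_1\geq0$ and $\theta(q+p)\geq0$.
\end{lem}
\begin{proof}
The formula is the expansion of the product. The vector in brackets has $\theta\leq0$ and non-negative second coordinate. So it lies in the cone spanned by $(1,r)$ and $(-1,0)$, which gives $w_j\geq0$. The upper bound holds because $\gamma^j\wedge\gamma^i<0$ for $i<j$.
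\end{proof}

In the following, constants are uniform for $r$ in a compact set.
\begin{kor}\label{pos}
\begin{enumerate}
\item The $X_i$ have non-negative coefficients, and $\theta$ is bounded on their supports. Moreover, $1+s\preceq A\preceq1+sB^m$ and $1+t\preceq B\preceq1+tA^m$.
\item Let $r<r'$ be chambers and $k\in\Nn$. The coefficient of $z^p$ in $Y^k$ is at least as large for $r'$ as for $r$ if $\theta_{r'}(p)\leq0$, and at most as large if $\theta_r(p)\geq0$.
\item We have $h(p)z^p\preceq(AB)^k$ for all integers $k\geq C(1+|\theta(p)|)$.
\item We have $X_i\preceq L\cdot\exp\big(C\sum_{|\theta(p)|\leq C}h(p)z^p\big)$ for a Laurent polynomial $L$ in $s^{1/m},t^{1/m}$.
\end{enumerate}
\end{kor}
\begin{proof}
Compute the terms with $\theta\leq0$ from the expression through $\Theta_+$, and those with $\theta\geq0$ from the expression through $\Theta_-$. Every monomial which can contribute satisfies the hypothesis of Lemma \ref{broken}. Together with \eqref{exch} this gives (1). In (2), one of the two sums is a subsum of the other. For (3), keep only the decomposition with one summand in $X_1^k$ or $X_0^k$. Finally, (4) follows from the upper bound for $w_j$.
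\end{proof}

By (1), the $X_i$ converge absolutely in a half-space $\re\zeta<\zeta_c$, for all $\eta$. Here $\zeta_c\geq-(1+r)m\ln2$ is the abscissa of convergence of $A+B$. For $r\in(m_1,m_2)$ we define
\[f_m(r):=-\zeta_c.\]
By (3) and (4), $-\zeta_c$ is the upper limit of $p_1^{-1}\ln h(p)$ over any sufficiently wide strip $|\theta(p)|\leq C$. In particular, it is the same for $r^+$ and $r^-$. By Theorem \ref{known}(2) and the symmetry $s\leftrightarrow t$ we obtain
\begin{equation}\label{weyl}
f_m(r)=f_m(m-r)=rf_m(1/r).
\end{equation}

\section{An inequality for framed moduli spaces}\label{ineq}
\noindent In this section we compare the numbers $h(p)$ for neighbouring vectors $p$.
\begin{pro}\label{harnack}
Let $1\leq j\leq m-1$. Suppose that $p$ and $\bar p=p-(1,j)$ lie in $\Nn^2$ and have slopes in $(1,m-1)$, and that the slope $r$ of $p$ is not $j$. Then $h(p)\geq h(\bar p)$.
\end{pro}
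\begin{proof}
By Theorem \ref{known}(2) we may assume $j<r$. Fix a representation $S$ of dimension $(1,j)$ generated by $S_1=\Cn$. Let $\mathcal T$ consist of the representations all of whose quotients have $\theta\geq0$, and $\mathcal F$ of those all of whose non-zero subrepresentations have $\theta<0$. This is a torsion pair, and $S\in\mathcal T$.

Let $Z\subset H_p$ be the closed subscheme on which $\ell$ extends to a morphism $\pi:E\to S$. The extension is unique, because $E_1$ generates $E$. So $Z$ classifies the surjections $\pi:E\to S$ with $E\in\mathcal T$ of dimension $p$ and $\ker\pi\in\mathcal F$. Fixing $\pi$ as a linear map exhibits $Z$ as the quotient of an open subset of an affine space by a free group action. Thus $Z$ is smooth and projective of dimension $-\langle p,\bar p\rangle$.

On $Z\times Z$, with points $(E,\pi)$ and $(\tilde E,\tilde\pi)$, let $V^0$ be the bundle of graded linear maps $g:E\to\tilde E$ with $\tilde\pi g\in\Cn\pi$. Let $V^1=\Hom(E_1,\ker\tilde\pi_2)^m$. The commutators of $g$ with the arrows define a map $V^0\to V^1$. A non-zero element of its kernel is an isomorphism. Indeed, $\tilde\pi g\neq0$ because $\Hom(\mathcal T,\mathcal F)=0$, and then $\ker g\subset\ker\pi$ has $\theta=0$ and so vanishes. Hence the degeneracy locus is the diagonal, which has the expected codimension $\operatorname{rk}V^1-\operatorname{rk}V^0+1=\dim Z$. By the Porteous formula, a positive multiple of its class is a polynomial in the Chern classes of $E_i$ and $\tilde E_i$. So the Chern classes of $E_1,E_2$ generate $H^*(Z,\mathbb Q)$. They come from $H_p$, whence $\chi(Z)\leq h(p)$.

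We compute $\chi(Z)$ by counting points over a field with $\Ln$ elements. We work in the ring with $z^dz^e=\Ln^{-\langle e,d\rangle}z^{d+e}$ and in the chamber $r^+$. Let $P=\sum_{U\in\mathcal F}z^{\underline\dim U}/|\mathrm{Aut}\,U|$. For $U\in\mathcal F$ of dimension $d$ we have
\[\dim\mathrm{Ext}^1(S,U)=\nu(d):=(m-j)d_2-d_1=m\,q\wedge d,\qquad q=\tfrac1m(m-j,1).\]
Consider an extension $0\to U\to E\to S\to0$ with $U\in\mathcal F$ and $\theta(E)\geq0$. The torsion part of $E$ is non-zero. It surjects onto $S$, since the proper subrepresentations of $S$ lie in $\mathcal F$. So the extension is induced from a unique subrepresentation $\tilde U\subset U$ with $U/\tilde U\in\mathcal F$ and a unique extension of $S$ by $\tilde U$ lying in $\mathcal T$.

Integrating this identity in the Hall algebra shows that the number of points of $Z$ is the coefficient of $z^{\bar p}$ in $P(\Ln^\nu z)P(z)^{-1}$. By \cite[Sections 3 and 5]{rei}, this series has coefficients in $\Zn[\Ln^{\pm1}]$ and specializes to $z^{-q}\Theta_-(z^q)$ at $\Ln=1$. Therefore
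\[\chi(Z)=[z^{q+\bar p}]\Theta_-(z^q).\]
Now $m\theta(q+\bar p)=j(m-r)-1\geq0$, so Lemma \ref{broken} applies. Write $\bar p=d\gamma$ with $\gamma$ primitive. The decomposition with one summand contributes $[z^{\bar p}]F_\gamma^{\nu(\gamma)}$. This is at least $h(\bar p)$, because $j\leq m-2$ gives $\nu(\gamma)\geq\gamma_1$.
\end{proof}

\section{On the growth rate}
\noindent In this section all points are real. We show that the curves $\eta\mapsto(x,y)$ acquire an ordinary cusp at $\zeta=\zeta_c$, and we deduce the regularity of $f_m$.

Let $m_1\leq r<m_2$ and $\zeta<\zeta_c$. The functions $x$ and $y$ are strictly convex in $\eta$. They attain their minima at points $\eta_X$ and $\eta_Y$, since $X$ contains $s$ and $st^m$, and $Y$ contains $t$ and $s^mt$. Equation \eqref{string} at $\eta_Y$ shows $\eta_X<\eta_Y$.

\begin{lem}\label{major}
Suppose that $X+Y\leq M$, $X'\geq\delta$ and $-Y'\geq\delta$ at a point $(\zeta,\eta)$ with $\zeta<\zeta_c$. Then $X+Y$ converges and is at most $2M$ at $(\zeta+c\delta^2,\eta)$, where $c=c(M)>0$.
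\end{lem}
\begin{proof}
Let $\phi(w)$ be the Taylor series of $(X+Y)(\zeta+w,\eta)$. Its coefficients are non-negative. The non-constant parts of the Taylor series of $X'$ and $Y'$ are majorized by $C(\phi-\phi(0))$. So $X'DY-Y'DX=XY$ gives
\[\delta\dot\phi\preceq\phi^2+C(\phi-\phi(0))\dot\phi.\]
By induction on the degree, $\phi$ is majorized by the solution of the corresponding differential equation. This solution is analytic and bounded by $2M$ for $|w|\leq c\delta^2$.
\end{proof}

\begin{lem}\label{convex}
Let $r\in(m_1,m_2)$ and $\zeta<\zeta_c$. At points with $y'<0$ we have
\[x+ry-m\ln(1+Y)\geq\zeta,\qquad x'y''-x''y'\geq\frac{mY}{(1+Y)^2}|y'|^3.\]
At points with $x'>0$ we have
\[x+ry-mr\ln(1+X)\geq\zeta,\qquad x'y''-x''y'\geq\frac{mX}{(1+X)^2}x'^3.\]
\end{lem}
\begin{proof}
The two statements are exchanged by $s\leftrightarrow t$, so we prove the first. In the coordinates $P=(\ln s,\ln t)$, the automorphism $T_\gamma$ is the substitution
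\[P\mapsto P+m\varphi_\gamma(\gamma\cdot P)\,(-\gamma_2,\gamma_1),\qquad\varphi_\gamma=\ln F_\gamma.\]
Here $\varphi_\gamma$ is non-negative, increasing and convex. We apply these maps to the given point for all positive walls, in the order of decreasing slope. Let $P(\rho)$ be the point reached in the chamber $\rho\leq r$. We first show that $P(\rho)$ is defined and lies in the domain of convergence for $\rho$. Then $X$ and $Y$, taken in the chamber $\rho$, are constant along the path.

\emph{Local existence.} A single wall can be crossed, because it changes neither $\zeta$ nor $\zeta_c$. Let $\|\cdot\|_P$ be the sum of the absolute values of the terms of a power series at $P$. We have
\[\|T_\gamma^{\pm1}G\|_P\leq\|G\|_{P+\epsilon_\gamma(1,1)},\qquad\epsilon_\gamma=m(\gamma_1+\gamma_2)\|\ln F_\gamma\|_P.\]
Near a point in the domain of convergence for $\rho_0$, Corollary \ref{pos}(3) gives $h(p)z^p\leq Ce^{-cp_1+C|\theta(p)|}$. So the sum of the $\epsilon_\gamma$ over the walls between $\rho_0$ and $\rho$ is finite and tends to $0$ as $\rho$ approaches $\rho_0$ from the side of the chamber. Consequently the composition over these walls and its inverse converge on a complex neighbourhood, and they preserve convergence of the $X_i$. The increments of all derivatives are summable.

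\emph{Continuation.} Let $p=p(\rho)$ be the gradient of $y$ at $P(\rho)$, and put $\beta=p_2-\rho p_1$. We have $p_1>0$ and $\beta(r)=-y'>0$. Crossing $\gamma$ changes $p$ by $-m\gamma_1\beta\dot\varphi_\gamma\gamma$. So $\beta$ has no jumps and $d\beta=-p_1d\rho$. Hence $\beta$ stays positive and $p_1=Dy$ decreases along the path.

Along the path, $\ln s+r\ln t$ increases, while $s\leq X$ and $t\leq Y$. So the path is bounded. For $\rho\geq m_1$, the minimum $\eta_Y$ on the line through $P(\rho)$ is at bounded distance from $P(\rho)$, because $t+s^mt\leq Y$ there. At $\eta_Y$ the quantities $X$, $Y$ and $Dy$ are therefore bounded. Moreover $y''\geq c$, and \eqref{string} gives $x'\geq c$. Lemma \ref{major}, applied slightly to the left of $\eta_Y$, shows that $X+Y$ is bounded at $P(\rho)+(c,0)$, uniformly in $\rho$.

The coordinates of $P(\rho)$ are monotone. By Fatou's lemma, their limit as $\rho\downarrow\rho_0\geq m_1$ lies in the domain of convergence of the limiting chamber. So the path continues beyond $m_1$. After that only finitely many non-trivial walls remain. Between them the $X_i$ are finite sums, since their supports lie in a strip and in finitely many translates of a cone on which $\theta>0$. The path ends at $(x-m\ln(1+Y),y)$. This proves the first inequality.

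\emph{Curvature.} Transport the line $\zeta=\mathrm{const}$, parametrized by $\eta$, along the path. Let $V$ be its velocity and $V'$ its acceleration, and put $\alpha=V_1+\rho V_2$. Then $\alpha(r)=0$, $\alpha$ has no jumps and $d\alpha=V_2d\rho$. The constant $p\cdot V=y'<0$ equals $\beta\,d\alpha/d\rho-\alpha\,d\beta/d\rho$. Thus $\alpha/\beta$ is decreasing in $\rho$, and $\alpha\geq0$ for $\rho\leq r$. Crossing $\gamma$ increases $V\wedge V'$ by $m\ddot\varphi_\gamma(\gamma_1\alpha)^3\geq0$. So $V\wedge V'\geq0$ at the end of the path, which is the second inequality.
\end{proof}

From now on $r$ lies in a compact subset of $(m_1,m_2)$.
\begin{pro}\label{crit}
We have $-C\leq\zeta_c<0$, and the $X_i$ converge and are bounded for $\zeta=\zeta_c$ and bounded $\eta$. There is a unique $\eta^*$ with $X'=Y'=0$ at $(\zeta_c,\eta^*)$, and it is bounded. For bounded $\eta$ and $0<\zeta_c-\zeta\leq1$ we have
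\begin{equation}\label{half}
|DX_i|\leq C(\zeta_c-\zeta)^{-1/2}.
\end{equation}
\end{pro}
\begin{proof}
For $\eta_X<\eta<\eta_Y$ both parts of Lemma \ref{convex} apply. Thus $\zeta$ is at most
\[\min\big(x+ry-m\max(y,0),\ x+ry-mr\max(x,0)\big).\]
This homogeneous function is negative away from the origin, because $(m-r)(mr-1)-r=m(mr-r^2-1)>0$. So $\zeta_c$ is bounded above, and $x,y$ are bounded for $\zeta\geq\zeta_c-1$. Since $s\leq X$ and $t\leq Y$, also $\eta_X$ and $\eta_Y$ are bounded. It follows that $x'',y''\asymp1$ for bounded $\eta$, and that the series converge at $\zeta_c$. As $A+B$ has integer coefficients and is not a polynomial, $\zeta_c<0$.

Put $\delta=x'(\eta_Y)\asymp\eta_Y-\eta_X$. Evaluating \eqref{string} at $\eta_X$ and $\eta_Y$ gives $Dx,Dy\asymp1/\delta$. By positivity, their $\eta$-derivatives are $O(1/\delta)$. Lemma \ref{major} at the midpoint gives $\delta^2\leq C(\zeta_c-\zeta)$. In particular $\eta^*$ exists.

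Let $\kappa=x'y''-x''y'$, and let $J=x''y'''-x'''y''$, evaluated at $\eta_Y$. Lemma \ref{convex} and Taylor's formula give
\[c\,w^3\leq\kappa(\eta_Y+w)+\kappa(\eta_Y-w)=Jw^2+O(w^4+\delta)\qquad(0<w\leq1).\]
Fixing a small $w$, we get $J\geq c$ as soon as $\delta$ is small. Differentiating \eqref{string} once and twice in $\eta$, we find at $\eta_Y$
\[y''Dx=x''Dy+O(1),\qquad 2(y''Dx'-x''Dy')=x'''Dy-y'''Dx+O(1).\]
Since $d\delta/d\zeta=Dx'-x''Dy'/y''$ and $Dy=1/\delta$, this yields
\[\frac{d(\delta^2)}{d\zeta}=-\frac{J}{(y'')^2}+O(\delta).\]
Hence $\delta^2\geq c(\zeta_c-\zeta)$ near $\zeta_c$. This proves \eqref{half} for $X_0$ and $X_1$. The other two cases follow from \eqref{exch} and positivity.
\end{proof}

We call $(\zeta_c,\eta^*)$ the \emph{critical point}. We say that chambers $r_k$ converge to a chamber $r_0$ if every $p$ eventually has the same sign for $r_k$ as for $r_0$. Every sequence in our compact set has a convergent subsequence.

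\begin{kor}\label{cont}
If $r_k\to r_0$, then the critical points converge, and the families of terms of the $X_i$ at the critical points converge in $\ell^1$.
\end{kor}
\begin{proof}
By \eqref{half}, the terms with $p_1>n$ sum to at most $Cn^{-1/2}$ at the critical point. Each coefficient is eventually constant. So along a subsequence we have $\ell^1$-convergence at some limit point, and there $X'=Y'=0$ for $r_0$. By \eqref{string} this is the critical point of $r_0$.
\end{proof}

\begin{satz}\label{reg}
The function $f_m$ is positive and locally Lipschitz on $(m_1,m_2)$. At irrational $r$ it is differentiable with $f_m'(r)=\eta^*(r)$. At $r=b/a$, in lowest terms, it has the one-sided derivatives $\eta^*(r^\pm)$, and
\[\eta^*(r^+)-\eta^*(r^-)=ma\ln F_{(a,b)}\big|_{s^at^b=e^{-af_m(r)}}>0.\]
\end{satz}
\begin{proof}
Crossing the wall $(a,b)$ translates $\eta$ by $ma\ln F_{(a,b)}$. This gives the formula for the jump. It also shows that the value $Y^*(r)$ of $Y$ at the critical point is the same for $r^+$ and $r^-$. By Corollary \ref{cont}, $Y^*$ is a continuous function of the real number $r$.

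Let $r<r'$ be chambers, and write $Y_r$ for $Y$ in the chamber $r$. By Corollary \ref{pos}(2), the terms of $Y_r^k$ with $\theta_{r'}\leq0$ sum to at most $Y^*(r')^k$ at the critical point of $r'$. We apply Cram\'er's theorem to the finite truncations of $Y_r$ and pass to the limit. This gives a point $P$ on the critical line of $r'$ with $Y_r(P)\leq Y^*(r')$. The points involved are bounded, since $t+s^mt\leq Y_r$. For $r>r'$ the same holds, using the terms with $\theta_{r'}\geq0$. As $Y_r$ converges at $P$, we obtain in both cases
\[f_m(r')-f_m(r)\geq(r'-r)\eta(P).\]
So $f_m$ is locally Lipschitz, and $P$ is within $O(|r-r'|)$ of the critical line of $r$. By \eqref{half},
\[Y^*(r')\geq Y_r(P)\geq Y^*(r)+c(\eta(P)-\eta^*(r))^2-C|r-r'|^{1/2}.\]
Hence $\eta(P)-\eta^*(r)\to0$ uniformly as $|r-r'|\to0$. Exchanging $r$ and $r'$, we see that the difference quotient for $r<r'$ lies between $\eta^*(r)-o(1)$ and $\eta^*(r')+o(1)$. Now apply Corollary \ref{cont}.
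\end{proof}

\begin{bei}\label{one}
In the chamber $1^+$, write $F=F_{(1,1)}$. The definitions give $A=F+s$ and $B=1+tF^{m-1}$. So $X_1'=X_0'=0$ means
\begin{equation}\label{central}
(m-1)s=F,\qquad(m-1)^2stF^{m-2}=1.
\end{equation}
Putting $s=-F$ in \eqref{exch}, with $st$ fixed, gives $F=(1-stF^{m-2})^{-m}$. At the critical point, therefore, $\ln F=m\ln\frac{(m-1)^2}{m^2-2m}$. We recover the value $f_m(1)=2\ln(m-1)+(m-2)\ln F$ of \cite{wei1}. The left and right derivatives at $1$ are $\ln(m-1)-\ln F$ and $\ln(m-1)+(m-1)\ln F$.
\end{bei}

\section{An upper bound}\label{upper}
\noindent In this section we express the coefficients of $\ln F_\gamma$ by an integral and estimate it. There may be complex cusps besides the real one, and we have to control all of them.

By compactness it suffices to consider a sequence of vectors $p=p_k$ of slopes $r_k$, with $n:=p_1\to\infty$, such that the chambers $r_k^+$ converge to a chamber $r_0$. The index $k$ is mostly suppressed. We rescale $s$ and $t$ so that the critical point becomes $\zeta=\eta=0$. This multiplies the coefficient of $z^p$ by $e^{-nf_m(r_k)}$.

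Let $\Phi=(X_{-1},X_0,X_1,X_2)$, and let $\Phi_0$ be this map for $r_0$. The $m$-th roots are chosen locally. By Corollary \ref{cont}, $\Phi\to\Phi_0$ with all $\eta$-derivatives, locally uniformly on $\re\zeta\leq0$. The map $\Phi$ takes values in the surface \eqref{exch}. This surface is smooth and symplectic: $X_0$ and $X_1$ have no common zero on it, and $m\{X_{-1},X_1\}=X_0^m$, $m\{X_0,X_2\}=X_1^m$. From now on $x,y$ denote local Darboux coordinates on the surface, composed with $\Phi$. They again satisfy \eqref{string}.

Consider the series
\[g_Y=\frac{DY}{Y'}=\frac{mDA}{mA'-A},\qquad g_X=\frac{DX}{X'}=\frac{B+mDB}{rB+mB'},\qquad G=g_X-g_Y.\]
Write $p=d\gamma$ with $\gamma$ primitive. The parts of $A$ and $B$ with $\theta=0$ are $F_\gamma^{\gamma_1}$ and $1$. Hence
\begin{equation}\label{coef}
[z^p]G=mn\,[z^p]\ln F_\gamma^{\gamma_1}.
\end{equation}

For $r_0$, the parts of $A$ and $B$ with $\theta=0$ are $1$ or powers of a wall function. By Theorem \ref{known}(4) and $\zeta_c<0$, they have no zeros for $\re\zeta\leq0$. By Wiener's lemma they are invertible in $\ell^1$. Fix a large $\sigma$. Then the denominator of $g_Y$ is invertible in $\ell^1$ on $\re\zeta=0$, $\re\eta=-\sigma$, and that of $g_X$ on $\re\zeta=0$, $\re\eta=\sigma$. This holds for $r_0$, and hence with bounded inverses for all large $k$.

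A \emph{cusp} is a zero $(\zeta_0,\eta_0)$ of $\Phi_0'$ with $\re\zeta_0=0$ and $|\re\eta_0|\leq\sigma$. Fix one. The function $\Phi_0'(\zeta_0,\cdot)$ is entire and not identically zero. Let $\mu$ be its order at $\eta_0$, and choose $x,y$ so that $x'$ has this order for $r_0$. Let $\Dn$ be a small disc around $\eta_0$. For $\zeta$ near $\zeta_0$ and large $k$, the function $x'$ has $\mu$ zeros in $\Dn$, all close to $\eta_0$. Let $W$ be the monic polynomial with these zeros. A bar denotes the remainder modulo $W$. Write
\[y'=\omega x'+\Delta,\quad\deg\Delta<\mu,\qquad R=-\overline{Dx},\qquad\Lambda=\sup_{2\Dn}(|Dx|+|Dy|),\]
and let $\|\cdot\|$ be the supremum norm on $\Dn$. By \eqref{string} and \eqref{half} we have $c\leq\Lambda\leq C|\re\zeta|^{-1/2}$.

Division by $W$ is given by Cauchy integrals. So it is a bounded operation, holomorphic in $\zeta$, with $\zeta$-derivative $O(\Lambda)$. As $k\to\infty$ and $\zeta\to\zeta_0$, we have $W\to(\eta-\eta_0)^\mu$ and $\Delta\to0$, and $\omega$ tends to some $\omega_0$.

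\begin{lem}\label{local}
For $\zeta$ near $\zeta_0$ with $\re\zeta<0$ and for large $k$ we have $\|R\|\,\|\Delta\|\asymp1$ and $\omega_0'(\eta_0)\neq0$. Moreover,
\begin{gather}
DR=\overline{\omega'R^3}+O(\Lambda\|R\|),\qquad D\overline{\Delta^2}=-2\overline{\omega'}+O(\|\Delta\|+\Lambda\|\Delta\|^2),\label{ode}\\
\|R(\zeta_1)\|^{-2}+\|R(\zeta_2)\|^{-2}\geq c|\zeta_1-\zeta_2|\qquad\text{if }\re\zeta_1=\re\zeta_2.\label{sep}
\end{gather}
\end{lem}
\begin{proof}
Put $\phi=Dy-\omega Dx$. Equation \eqref{string} reads $x'\phi=1+\Delta Dx$. So $\overline{R\Delta}=1$, and $\phi,\phi'=O(1+\Lambda\|\Delta\|)$ by the maximum principle. Comparing the $\zeta$-derivative of $y'=\omega x'+\Delta$ with the $\eta$-derivative of $Dy=\omega Dx+\phi$ gives $D\Delta=\overline{\phi'-\omega'R}$. The second equation in \eqref{ode} follows. Differentiating $\overline{R\Delta}=1$ gives
\begin{equation}\label{ode2}
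DR=\overline{\omega'R^3}+O\big(\|R\|^2(1+\Lambda\|\Delta\|)\big).
\end{equation}

Take any sequence $k_j\to\infty$, $\zeta_j\to\zeta_0$, and put $\epsilon_j=\|R(\zeta_j)\|^{-2}$, which tends to $0$. For $w\geq0$ let $R_j(w)=\epsilon_j^{1/2}R(\zeta_j-\epsilon_jw)$. Then $\|R_j(0)\|=1$, and $\|R_j(w)\|\leq Cw^{-1/2}$ because $\|R\|\leq C\Lambda$. By \eqref{ode2}, for bounded $w$,
\[\dot R_j=-\overline{\omega'R_j^3}+o(1)\|R_j\|^2(1+w^{-1/2}).\]
So a subsequence converges to a solution of $\dot R_\infty=-\omega_0'R_\infty^3$ in $\Cn[\eta]/(\eta-\eta_0)^\mu$. It satisfies $R_\infty(0)\neq0$ and $R_\infty(w)\to0$ as $w\to\infty$. If $R_\infty(0)$ or $\omega_0'$ were not a unit, then $\omega_0'R_\infty^2$ would be nilpotent, and the lowest non-zero coefficient of $R_\infty$ would be constant. Hence both are units. It follows that $\|R(\zeta_j)\|\,\|\Delta(\zeta_j)\|$ stays bounded. This proves the first assertion, and \eqref{ode2} becomes the first equation in \eqref{ode}.

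Now $\Sigma=\overline{\Delta^2}$ satisfies $\|\Sigma\|\asymp\|\Delta\|^2\asymp\|R\|^{-2}$. Put $l=|\zeta_1-\zeta_2|$, and join $\zeta_2$ to $\zeta_1$ through $\zeta_2-l$ and $\zeta_1-l$. Along this path $\int\Lambda\leq C\sqrt l$. By \eqref{ode} and Gronwall's inequality,
\[\Sigma(\zeta_1)-\Sigma(\zeta_2)=-2\overline{\omega_0'}(\zeta_1-\zeta_2)+o(l)+O\big(\sqrt l\,\|\Sigma(\zeta_2)\|\big),\]
where $o(l)/l$ is small if the neighbourhood is small and $k$ is large. This gives \eqref{sep}.
\end{proof}

The lemma also applies to the constant sequence of chambers $r_0$. Since $\|R\|$ tends to infinity at a cusp, \eqref{sep} shows that cusps are isolated. So there are finitely many of them in the compact set $\{\re\zeta=0,\ |\re\eta|\leq\sigma\}\subset(\Cn^*)^2$.

Now let $\zeta=-1/n+i\tau$. Applying \eqref{sep} with the point $\tau_k$ at which $\|R\|$ is largest, and using $\|R\|\leq C\sqrt n$, we get near each cusp
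\begin{equation}\label{Rbound}
\|R\|\leq C\big(1/n+|\tau-\tau_k|\big)^{-1/2}.
\end{equation}
Let $\mathcal M=\{\re\zeta=-1/n,\ |\re\eta|\leq\sigma\}\subset(\Cn^*)^2$. Around each cusp choose a cut-off function $\psi=\psi_1(\tau)\psi_2(\eta)$ with small support. We take $\psi=1$ near the cusp and $\psi_2=1$ near the zeros of $W$.

\begin{lem}\label{integral}
For every fixed polynomial $Q(s,t)$ we have
\[n\,[z^p]QG=-\sum_{\mathrm{cusps}}\frac1{2\pi}\int\psi_1e^{-n\zeta}\Big(\frac1{2\pi i}\oint_{\partial\Dn}\frac{Q\,\omega'R^3}{x'}d\eta\Big)d\tau+O(\mathcal E),\]
where $\mathcal E=1+\int_{\mathcal M}(|D\Phi|+|D\Phi'|)+\sum_{\mathrm{cusps}}\int\Lambda\|R\|\,d\tau$.
\end{lem}
\begin{proof}
Away from the cusps, choose a smooth partition of unity $(\lambda_i)$ such that, for $r_0$, we have $X_i'\neq0$ on the support of $\lambda_i$. We require $\lambda_1=1$ near $\re\eta=-\sigma$ and $\lambda_0=1$ near $\re\eta=\sigma$. For large $k$ put
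\[\tilde g=\sum_i\lambda_i\frac{DX_i}{X_i'},\qquad g=\sum_{\mathrm{cusps}}\psi\frac{Dx}{x'}+\Big(1-\sum_{\mathrm{cusps}}\psi\Big)\tilde g.\]
Then $g$ equals $g_X$ and $g_Y$ on the two boundary tori of $\mathcal M$. Since $z^{-p}=e^{-n\zeta}$, the coefficient $[z^p]QG$ is the difference of the means of $e^{-n\zeta}Qg$ over these tori. By Stokes' theorem in the variable $\eta$, it equals
\[\frac1{2\pi^2}\int_{\mathcal M}e^{-n\zeta}Q\mathcal K+\sum_{\mathrm{cusps}}\frac1{2\pi}\int\psi_1e^{-n\zeta}I\,d\tau,\qquad I=\frac1{2\pi i}\oint_{\partial\Dn}\frac{Q\,Dx}{x'}d\eta.\]
Here $\mathcal K$ is $\partial g/\partial\bar\eta$ away from the poles. It involves only derivatives of the cut-off functions and differences
\[\frac{Du}{u'}-\frac{Dv}{v'}=\frac{\{v,u\}}{u'v'}\]
of functions $u,v$ on the surface, at points where $u'$ and $v'$ are bounded away from $0$. Thus $\mathcal K$ is a smooth function of the position, $\Phi$ and $\Phi'$, and $|\partial_\tau\mathcal K|\leq C(1+|D\Phi|+|D\Phi'|)$.

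In $I$ we may replace $Dx$ by $-R$. So $I=O(\|R\|)$, and \eqref{ode} gives
\[DI=-\frac1{2\pi i}\oint_{\partial\Dn}\frac{Q\,\omega'R^3}{x'}d\eta+O(\Lambda\|R\|).\]
Integrating by parts in $\tau$ proves the claim.
\end{proof}

We will use the following elementary estimate. If the coefficients of a power series $u$ satisfy $|u_q|\leq M(1+|q|)^{-3/2}$, then
\begin{equation}\label{power}
|(u^j)_q|\leq j^{5/2}\|u\|_{\ell^1}^{j-1}M(1+|q|)^{-3/2}.
\end{equation}
Indeed, one of the $j$ summands of $q$ has length at least $|q|/j$.

Returning to the original normalization, we obtain the upper bound:
\begin{satz}\label{upperthm}
Let $p=d\gamma$ have slope $r$ in a compact subset of $(m_1,m_2)$. Then $|[z^p]\ln F_\gamma^{\gamma_1}|$ and $h(p)$ are at most $Cp_1^{-3/2}e^{p_1f_m(r)}$.
\end{satz}
\begin{proof}
Take $Q=1$ in Lemma \ref{integral}. By \eqref{half} and \eqref{Rbound}, both $\mathcal E$ and $\int\|R\|^3d\tau$ are $O(\sqrt n)$. So the first bound follows from \eqref{coef}. The second follows by exponentiating, using \eqref{power}.
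\end{proof}

\section{A lower bound}
\noindent In this section we isolate the contribution of the real cusp and transport it to every coprime vector by Proposition \ref{harnack}. We keep the setting and the rescaling of Section \ref{upper}.

\begin{lem}\label{realcusp}
Let $Q$ be a polynomial which equals $1$ at the critical point and vanishes to order at least $\mu$ at every other cusp. Then $\liminf\sqrt n\,|[z^p]QG|>0$.
\end{lem}
\begin{proof}
By Theorems \ref{reg} and \ref{upperthm}, the rescaled numbers $h(q)$ in a strip $|\theta(q)|\leq C$ are $O(|q|^{-3/2})$. By Corollary \ref{pos}(4) and \eqref{power}, the same holds for the coefficients of the $X_i$. Parseval's identity shows that $D\Phi$ and $D\Phi'$ have $L^2$-norm $O(\sqrt{\ln n})$ on $\mathcal M$. By the mean value inequality, so has $\Lambda$ as a function of $\tau$. With \eqref{Rbound} we get $\mathcal E=O(\ln n)$.

At a cusp other than the critical point, the contour integral in Lemma \ref{integral} is $O(\|\overline Q\|\,\|R\|^3)$. Here $\overline Q\to0$ as $k\to\infty$ and $\zeta\to\zeta_0$, while $R$ stays bounded away from $\zeta_0$ by \eqref{sep}. By \eqref{Rbound}, such a cusp contributes $o(\sqrt n)$.

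At the critical point $\mu=1$, because $X''>0$. Moreover $\Delta(0)=0$ for every $k$. So \eqref{ode} gives $R^{-2}=\Delta^2\sim-2\omega_0'(0)\zeta$ for $\zeta=(-1+iw)/n$ with $w$ bounded. By \eqref{sep} we may take $\tau_k=0$ in \eqref{Rbound}. Dominated convergence shows that the contribution of this cusp, divided by $\sqrt n$, tends up to sign to a non-zero multiple of
\[\int_{\mathbb R}e^{1-iw}(1-iw)^{-3/2}dw=\frac{2\pi}{\Gamma(3/2)}.\qedhere\]
\end{proof}

Put $\tilde h(p)=p_1^{3/2}h(p)e^{-p_1f_m(p_2/p_1)}$, in the original normalization.
\begin{pro}\label{lower}
We have $\tilde h(p)\geq c$ for all primitive $p$ with slope in $[1,m/2]$.
\end{pro}
\begin{proof}
Each of these numbers is positive. Suppose that $\tilde h(p_k)\to0$. We may assume that $n\to\infty$ and that the slopes converge.

First let the limit be $1$, so that $r_0=1^+$. The series $stF^{m-2}$ in \eqref{central} has non-negative coefficients, and its first two are positive. By the triangle inequality, the critical point is the only cusp. So Lemma \ref{realcusp} applies with $Q=1$. By \eqref{coef} we have $\sqrt n\,[z^p]G=m\tilde h(p)$, a contradiction.

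Now let the limit lie in $(1,m/2]\subset(1,m-1)$. The slope of $p_k$ is not an integer. So Proposition \ref{harnack} gives $h(p_k-e)\leq h(p_k)$ for large $k$, for every fixed
\[e\in(1,j)+\Nn(1,1)+\Nn(1,m-1),\qquad1\leq j\leq m-1.\]
As $f_m$ is Lipschitz, $\tilde h(p_k-e)\to0$ for these $e$. Every element of $\Zn^2$ is of this form after adding a large multiple of $(2,m)$. Replacing $p_k$ by $p_k-j_k(2,m)$, with $j_k\to\infty$ sufficiently slowly, we can therefore assume
\begin{equation}\label{small}
\tilde h(p_k+e)\to0\qquad\text{for every }e\in\Zn^2.
\end{equation}
We pass to a subsequence as in Section \ref{upper}.

Fix one of the tori $\re\zeta=0$, $\re\eta=\pm\sigma$, and absorb the absolute values of the monomials into the coefficients. Call a sequence of power series $u=u^{(k)}$ \emph{negligible} if
\begin{itemize}
\item $|u_q|\leq C(1+|q|)^{-3/2}$, uniformly in $k$;
\item $\sum_{|q|>l}|u_q|\to0$ as $l\to\infty$, uniformly in $k$;
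\item $n^{3/2}u_{p_k+e}\to0$ for every $e\in\Zn^2$.
\end{itemize}
Products of negligible sequences are negligible. To see the third property, split the convolution according to whether the shorter summand has length at most $l$. By \eqref{power}, also $\exp(u)$ is negligible, and so is $(1-u)^{-1}$ if $\|u\|_{\ell^1}\leq1/2$.

By \eqref{small} and Theorem \ref{upperthm}, the series $\sum_{|\theta(q)|\leq C}h(q)z^q$ is negligible. By Corollary \ref{pos}(4), so are $A$, $B$, $A'$ and $B'$. Let $v$ be the denominator of $g_X$ or $g_Y$, on its torus. It converges in $\ell^1$ to an invertible element. So there is a fixed polynomial $\kappa$ with $\|1-\kappa v\|_{\ell^1}\leq1/2$ for large $k$. Hence $1/v=\kappa\sum_j(1-\kappa v)^j$ is negligible.

The operator $D$ multiplies the relevant coefficients by at most $n$. Therefore $[z^{p_k-e}]G=o(n^{-1/2})$ for every $e\in\Nn^2$. Since there are only finitely many cusps, a polynomial $Q$ as in Lemma \ref{realcusp} exists, and we have reached a contradiction.
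\end{proof}

Together with the previous section this gives the main result:
\begin{satz}\label{mainthm}
Let $m\geq3$. There are constants $c,C>0$ such that, for all coprime positive integers $a,b$ with $N(a,b)>0$,
\[c\,N(a,b)^{-5/4}e^{af_m(b/a)}\leq\chi(M^s_{a,b}(K(m)))\leq C\,N(a,b)^{-5/4}e^{af_m(b/a)}.\]
\end{satz}
\begin{proof}
The maps $(a,b)\mapsto(b,a)$ and $(a,b)\mapsto(a,ma-b)$ preserve $N$. They preserve the Euler characteristic by Theorem \ref{known}(2), and $af_m(b/a)$ by \eqref{weyl}. So we may assume $1\leq b/a\leq m/2$, where $N(a,b)\asymp a^2$. As $h(a,b)=a\chi(M^s_{a,b}(K(m)))$, the claim follows from Theorem \ref{upperthm} and Proposition \ref{lower}.
\end{proof}

\begin{kor}
We have $f_m(r)\asymp\sqrt{mr-r^2-1}$ on $(m_1,m_2)$. On compact subsets, the jump of $f_m'$ at a reduced fraction $b/a$ is of order $a^{-3/2}$. On no interval is $f_m$ concave or convex.
\end{kor}
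\begin{proof}
The quotient $f_m(r)/\sqrt{mr-r^2-1}$ is invariant under $r\mapsto1/r$ and $r\mapsto m-r$, and it is continuous and positive on $[1,m/2]$. By Theorem \ref{reg}, the jump is $m\ln F_{(a,b)}^a$, evaluated at the critical point. This is at least $m\ln(1+h(a,b)e^{-af_m(b/a)})\geq ca^{-3/2}$, and at most $Ca^{-3/2}$ by Theorem \ref{upperthm}. Positive jumps exclude concavity. Their sum over any interval diverges, which excludes convexity.
\end{proof}

\begin{bem}
A cusp other than the critical point could contribute an oscillating term of the same order as the main term. By \eqref{central} there is no such cusp at slope $1$. We have not excluded them at other slopes, and this is why Theorem \ref{mainthm} is a two-sided bound and not an asymptotic equality.
\end{bem}

\end{document}
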